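\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  {\z@}{.5\baselineskip}{-.5em}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rl}{\rho^\lambda}
\newcommand{\Err}{\mathcal E_\lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\tm}{\hat t}

\title[Soft confinement for all times]{Soft-confinement approximation of no-flux McKean--Vlasov dynamics for all times}
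\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the no-flux McKean--Vlasov equation on a bounded convex domain with its whole-space approximation by a quadratic wall of strength $\lambda^{-1}$. Seo, Kim, and Choi obtained the rate $\lambda^{1/4}$ on bounded time intervals. We prove an estimate that holds at all times and for interactions of any strength. At positive times it gives the optimal rate $\lambda^{1/2}$ for the density in $H^1$, the flux, and the normal flux. It is uniform in time whenever the no-flux solution tends to a linearly stable equilibrium. This condition holds for generic potentials and initial densities, and it is necessary for uniform-in-time convergence to hold throughout a neighborhood of the coefficients and the trajectory. We also determine when the approximation is lost: at time $|\log\lambda|/(2\gamma)$ if the wall excites a leading mode of growth rate $\gamma>0$, and on the time scale $\lambda^{-1/2}$, through an explicit drift, along a stable manifold of equilibria.
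\end{abstract}

\maketitle

\section{Introduction}

Interacting diffusions arising in synchronization, sampling, and optimization are often required to stay in a prescribed region. The constraint can be imposed exactly, by reflection, or approximately, by a steep potential outside the region. These models are usually run until they are close to equilibrium. One therefore needs to know the error of the approximation over the entire evolution.

Let $K\subset\Rd$ be a convex body whose boundary $\Gamma$ is of class $C^3$, with outward normal $\vec n$. Given a potential $\Phi$ and a symmetric kernel $W$, put
\[
 Wv(x)=\int W(x,y)v(y)\dd y,\qquad V[v]=\Phi+Wv,\qquad b[v]=\nabla V[v],
\]
where functions on $K$ are extended by zero. The reflected model is
\begin{equation}\label{eq:hard}
 \partial_t\rho=\nabla\cdot J\ \text{ in }K,\qquad J\cdot\vec n=0\ \text{ on }\Gamma,\qquad J=\nabla\rho+\rho\,b[\rho].
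\end{equation}
It is the Wasserstein gradient flow of the free energy $\mathcal F(\rho)=\int_K\rho(\log\rho+\Phi+\frac12W\rho)$. With $U_\lambda=\dist(\cdot,K)^2/(2\lambda)$, the penalized model is
\begin{equation}\label{eq:soft}
 \partial_t\rl=\nabla\cdot J^\lambda\ \text{ in }\Rd,\qquad J^\lambda=\nabla\rl+\rl\nabla U_\lambda+\rl b[\rl].
\end{equation}
Both start from the same density $\rho_0$ on $K$.

For $\rho_0\in H^1(K)\cap L^\infty(K)$, Seo, Kim, and Choi \cite[Theorem~1.1]{SKC} bound the density, gradient, and flux errors on $[0,T]$, and the normal flux on $[\tau,T]$, by a multiple of $\lambda^{1/4}$. They make the interior estimates uniform in time when $W=0$, and give an interacting example in which uniformity fails. They leave two questions open: whether the rates improve after the initial layer, and whether a stability assumption gives uniformity in time when $W\ne0$. We answer both, and we show that our stability assumption cannot be weakened if the conclusion is to survive small perturbations.

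\subsection{Main results}

As in \cite{SKC}, we assume that $\Phi\in C^2(\Rd)$, that $\nabla\Phi\in C^1_b$, and that $W\in C_b^2(\Rd\times\Rd)$ is symmetric. The initial density belongs to the set $\cD$ of probability densities in $H^1(K)$, which carries the $H^1$ distance. It need not be bounded. With $\tm=\min\{t,1\}$, we collect the errors at time $t$ in
\begin{equation}\label{eq:E}
\begin{aligned}
 \Err(t)={}&\tm^{1/4}\|\rl-\rho\|_{L^2(K)}
 +\tm^{3/4}\bigl(\|\rl-\rho\|_{H^1(K)}+\|J^\lambda-J\|_{L^2(K)}\bigr)\\
 &+\tm\,\|J^\lambda\cdot\vec n\|_{L^2(\Gamma)}+\int_{K^c}\rl .
\end{aligned}
\end{equation}

An \emph{equilibrium} is a probability density on $K$ satisfying
\begin{equation}\label{eq:gibbs}
 \sigma=e^{-V[\sigma]}\Big/\int_Ke^{-V[\sigma]}.
\end{equation}
Let $X$ be the space of functions in $L^2(K)$ with zero mean. The Hessian of $\mathcal F$ and the Wasserstein metric at $\sigma$ are the following forms on $X$:
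\[
 Q_\sigma(\xi)=\int_K\Bigl(\frac{\xi^2}{\sigma}+\xi\,W\xi\Bigr),\qquad
 \|\xi\|_\sigma^2=\langle\xi,\xi\rangle_\sigma=\int_K\sigma|\nabla\phi_\xi|^2 .
\]
Here $\phi_\xi\in X$ solves $-\nabla\cdot(\sigma\nabla\phi_\xi)=\xi$ with the Neumann condition. The top eigenvalue of the linearization of \eqref{eq:hard} at $\sigma$ is
\begin{equation}\label{eq:gamma}
 \gamma(\sigma)=\max_{\xi\in X\setminus\{0\}}\frac{-Q_\sigma(\xi)}{\|\xi\|_\sigma^2}.
\end{equation}
We call $\sigma$ \emph{linearly stable} if $\gamma(\sigma)<0$, that is, if $Q_\sigma$ is positive definite. The set $\omega$ of $L^2$ limit points of $\rho(t)$ as $t\to\infty$ consists of equilibria, and we put
\[
 \gamma_\infty=\max_{\sigma\in\omega}\gamma(\sigma).
\]
Then $\gamma_\infty<0$ exactly when $\rho(t)$ converges to a linearly stable equilibrium. These facts are proved in Section~\ref{ss:equilibria}.

\begin{theorem}[Strong convergence at all times]\label{thm:main}
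For every $\rho_0\in\cD$ and every $\nu>\gamma_\infty$ there are $C,\lambda_0>0$ such that
\begin{equation}\label{eq:main}
 \Err(t)\le C\sqrt{\min\{t,\lambda\}}\,\bigl(1+e^{\nu t}\bigr)
 \qquad\text{for all }t>0\text{ and }0<\lambda\le\lambda_0 .
\end{equation}
In particular, $\sup_{t>0}\Err(t)\le C\sqrt\lambda$ if $\rho(t)$ converges to a linearly stable equilibrium.
\end{theorem}

Since $\min\{t,\lambda\}\,\tm^{-1/2}\le\sqrt\lambda$ and $\int_0^1\min\{t,\lambda\}t^{-3/2}\dd t\le4\sqrt\lambda$, the theorem contains the estimates of \cite[Theorem~1.1]{SKC} for the common initial density. On $[\tau,T]$ it replaces $\lambda^{1/4}$ by $\lambda^{1/2}$ in each of them, pointwise in time. This exponent is optimal (Proposition~\ref{prop:sharp}).

The inequality $\int_K\xi^2/\sigma\ge\|\xi\|_{L^1}^2$ shows that $\gamma_\infty<0$ for every $\rho_0$ if $W$ is positive semidefinite or if $\operatorname{osc}_{K\times K}W<2$. This covers the case $W=0$ of \cite[Theorem~1.3]{SKC}. The theorem also applies beyond a phase transition, where several equilibria coexist.

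The second result describes how the approximation is lost when $\gamma_\infty\ge0$. Part (a) shows that the threshold $\gamma_\infty$ in Theorem~\ref{thm:main} cannot be lowered in general.

\begin{theorem}[Time scales of separation]\label{thm:scales}
The following hold for all sufficiently small $\lambda$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item Let $\rho_0$ be an equilibrium with $\gamma=\gamma(\rho_0)>0$, and suppose that $\int_\Gamma\psi\neq0$ for some maximizer $\psi$ in \eqref{eq:gamma}. There are $\chi\in C_c^\infty(\operatorname{int}K)$ and $c,C>0$, independent of $\lambda$, such that
\[
 c\sqrt\lambda\,e^{\gamma t}\le\Bigl|\int_K\chi\,(\rl(t)-\rho_0)\Bigr|\le\Err(t)\le C\sqrt\lambda\,e^{\gamma t}
 \qquad\text{for }C\le t\le\frac{|\log\lambda|}{2\gamma}-C .
\]
\item Let $\cM\subset L^2(K)$ be a compact $C^2$ submanifold of positive dimension, without boundary, consisting of equilibria. Suppose that $Q_\sigma\ge0$ with null space $T_\sigma\cM$ at each $\sigma\in\cM$, and that $\omega\subset\cM$. Then $\rho(t)$ converges to some $\rho_\infty\in\cM$, and $\Err(t)\le C\sqrt\lambda\,t$ for $t\ge1$. Moreover, for every $s>0$, $\rl(s/\sqrt\lambda)\to\sigma(s)$ in $L^2(K)$ as $\lambda\downarrow0$, where $\sigma(s)\in\cM$ solves
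\begin{equation}\label{eq:slow}
 \langle\sigma',\psi\rangle_\sigma=\sqrt{\frac\pi2}\int_\Gamma\psi\quad\text{for all }\psi\in T_\sigma\cM,\qquad\sigma(0)=\rho_\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Equation \eqref{eq:slow} is the gradient ascent of $\sqrt{\pi/2}\int_\Gamma\sigma$ on $\cM$. For the cosine interaction of strength $a>2$, part (a) sharpens the logarithmic bound of \cite[Theorem~1.4]{SKC} to the separation time $|\log\lambda|/(a-2)+O(1)$. Part (b) shows that uniform convergence in that model also fails from minimizers of the free energy; see Section~\ref{ss:cosine}.

Finally, we show that linear stability is necessary and typical. We call $(\widetilde\Phi,\widetilde W,\widetilde\rho_0)$ an \emph{$\eta$-perturbation} if it satisfies the standing hypotheses and
\[
 \|\widetilde\Phi-\Phi\|_{C_b^2}+\|\widetilde W-W\|_{C_b^2}+\inf_{t\ge0}\|\widetilde\rho_0-\rho(t)\|_{L^2(K)}<\eta .
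\]
The perturbed data are used in both equations, and tildes mark the resulting quantities.

\begin{theorem}[Characterization of uniform-in-time convergence]\label{thm:iff}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The solution $\rho(t)$ converges to a linearly stable equilibrium.
\item For some $\eta>0$, every $\eta$-perturbation satisfies $\sup_{t>0}\widetilde{\mathcal E}_\lambda(t)=O(\sqrt\lambda)$.
\item For some $\eta>0$, every $\eta$-perturbation satisfies $\sup_{t>0}|\int_K\chi\,(\widetilde\rho^\lambda(t)-\widetilde\rho(t))|\to0$ as $\lambda\downarrow0$, for all $\chi\in C_c^\infty(\operatorname{int}K)$.
\end{enumerate}
Moreover, for every $W$ there is a set of potentials $\Phi$, open and dense for the $C_b^2$ distance, for which \textup{(i)} holds on an open dense set of $\rho_0\in\cD$.
\end{theorem}

\begin{remark}
The equivalence is false without perturbations, because a symmetry can hide an unstable mode. Take $K=[-\pi,\pi]$, $\Phi=0$, $W=-a\sin x\sin y$ with $a>2$, and $\rho_0=1/(2\pi)$. Then $Q_{\rho_0}(\sin)<0$, so $\gamma_\infty>0$. However, the interaction vanishes on even densities. Both solutions therefore agree with those for $W=0$, and $\sup_t\Err(t)\le C\sqrt\lambda$. We do not classify all such individual cases.
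\end{remark}

\subsection{Ideas of the proofs}

\paragraph{The normal flux.}
Following \cite{SKC}, we regard $\rl|_K$ as a solution of \eqref{eq:hard} with a boundary residual. For the operator $A=-\Delta+\nabla U_\lambda\cdot\nabla$, Bochner's identity bounds the normal derivative of a function $v$ on $\Gamma$ by $\lambda^{1/4}$ times the graph norm of $v$. We apply this bound to the difference between $v$ and the solution of a Neumann problem. The equation for that difference has its source in the exterior layer, which produces a second factor $\lambda^{1/4}$ (Lemma~\ref{lem:normal}). Conservation of mass and parabolic smoothing then give a residual of size $\sqrt\lambda$ for all $t\ge1$, with no stability assumption.

\paragraph{Propagation of the error.}
On each late time window the no-flux solution is close to an equilibrium. The error is propagated across the window by the linearized semigroup, up to quadratic terms and the residual. Iteration gives \eqref{eq:main}.

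\paragraph{The force exerted by the wall.}
To leading order, the wall forces an eigenmode $\psi$ at the rate $\sqrt{\pi\lambda/2}\int_\Gamma\psi$ (Lemma~\ref{lem:moment}). This yields both parts of Theorem~\ref{thm:scales}. If $\gamma(\sigma)\ge0$, an arbitrarily small rank-one change of $W$ creates a leading unstable mode with $\int_\Gamma\psi\ne0$. This gives the necessity in Theorem~\ref{thm:iff}.

\subsection{Background and related work}

Confining drifts were used to approximate boundary conditions by Alexander and Kim \cite{AK} and by Alasio, Bruna, and Carrillo \cite{ABC}. Pathwise rates are given by S{\l}omi\'nski \cite{Sl}. For \eqref{eq:soft}, the paper \cite{SCK} proves convergence on bounded time intervals. It also obtains the rate $\sqrt\lambda$ in $L^1$ and $W_2$ for the stationary states, when $W$ is small or positive semidefinite. The closest work is \cite{SKC}. From it we take the residual formulation, the Hardy inequality along normal rays, and the idea of detecting instability through a moment. Da Prato and Lunardi \cite{DPL} used Bochner's identity with this penalty to obtain the Neumann condition for elliptic operators.

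In numerical analysis it is classical that exponential stability makes finite-time error bounds uniform in time \cite{La,SS}. Linear stability for McKean--Vlasov equations is studied in \cite{BGP,Co}, and the metric $\|\cdot\|_\sigma$ is that of Otto \cite{Ot}. Tracking a slow motion by repeated projection onto a manifold of equilibria appears, for mean-field rotators, in \cite{BGPo}. Our genericity proof follows the usual route for parabolic equations, through the Sard--Smale theorem and backward uniqueness; compare \cite{He}.

\paragraph{Organization.}
Section~\ref{s:setting} fixes the setting and proves the weighted elliptic estimates. Sections~\ref{s:main}, \ref{s:scales}, and~\ref{s:iff} prove the three theorems in turn.

\section{Setting and preliminaries}\label{s:setting}

\subsection{Notation and weak formulations}

We take $0<\lambda\le1$ and write
\[
 \eps=\sqrt\lambda,\qquad\ell(t)=\sqrt{\min\{t,\lambda\}},\qquad w=e^{-U_\lambda},\qquad c_*=\sqrt{\pi/2}.
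\]
The norms of $L^2(K)$, $L^2(\Gamma)$, and $H^k(K)$ are denoted by $\|\cdot\|$, $\|\cdot\|_\Gamma$, and $\|\cdot\|_{H^k}$. Constants never depend on $\lambda$, and they depend on a time parameter only when a subscript says so. We often use $\|Wv\|_{C_b^2}\le C\|v\|_{L^1}$.

Let $A=-\Delta+\nabla U_\lambda\cdot\nabla$ be the self-adjoint operator on $L^2(w)=L^2(\Rd,w\dd x)$ associated with the form $\int|\nabla v|^2w$ on $H^1(w)$. Set
\[
 |v|_k=\|(1+A)^{k/2}v\|_{L^2(w)},\qquad P_t=e^{-tA}.
\]
Thus $|\cdot|_1$ is the norm of $H^1(w)$. The spectral theorem gives
\begin{equation}\label{eq:spectral}
 |v|_1^2\le|v|_0|v|_2,\qquad|P_tv|_k\le Ct^{-(k-j)/2}|v|_j\quad(0\le j\le k\le3,\ 0<t\le1).
\end{equation}

A penalized solution is a curve of probability densities such that $h=\rl/w$ belongs to $C([0,T];L^2(w))\cap L^2(0,T;H^1(w))$ for every $T$, and
\begin{equation}\label{eq:weak}
 \ddt\int_{\Rd}\rl\varphi=-\int_{\Rd}J^\lambda\cdot\nabla\varphi\quad(\varphi\in H^1(w)),\qquad J^\lambda=w(\nabla h+h\,b[\rl]).
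\end{equation}
No-flux solutions are defined in the same way, on $K$ and with weight $1$. Existence and uniqueness are proved in \cite[Theorem~2.9, Propositions~3.1--3.2]{SCK}; see also \cite[Section~2.3]{SKC}. These results cover $L^2$ data for \eqref{eq:soft} and bounded data for \eqref{eq:hard}. The latter extends to $L^2$ data by approximation, using the energy estimates \eqref{eq:hardbound} and \eqref{eq:win-a} below.

We use the following standard facts. First, $\|v\|_\Gamma^2\le C\|v\|\|v\|_{H^1}$. Second, the Neumann solution of $z-\Delta z=F$ satisfies $\|z\|_{H^{k+2}}\le C\|F\|_{H^k}$ for $k=0,1$, and the $H^2$ estimate also holds for elliptic divergence-form operators with Lipschitz coefficients \cite[Chapters~1--2]{Gr}. Third, we use the \emph{singular Gr\"onwall lemma} \cite[Section~7.1]{He}: if $T\le1$, $\alpha,\beta\in[0,1)$, $0\le y\in L^1(0,T)$, and
\[
 y(t)\le mt^{-\alpha}+C_0\int_0^t(t-s)^{-\beta}y(s)\dd s\qquad(0<t\le T),
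\]
then $y(t)\le C(\alpha,\beta,C_0)\,mt^{-\alpha}$.

\subsection{The exterior layer}

Each point of $K^c$ is uniquely of the form $y+s\vec n(y)$ with $y\in\Gamma$ and $s>0$. The Jacobian of these coordinates is $\prod_j(1+s\kappa_j(y))\ge1$, where the principal curvatures satisfy $0\le\kappa_j\le C$. Let $a_\lambda(y,s)$ be this Jacobian multiplied by $e^{-s^2/(2\eps^2)}$. Then
\begin{equation}\label{eq:ray}
 \int_0^\infty a_\lambda\dd s=c_*\eps+O(\eps^2),\qquad
 \int_0^\infty s^4a_\lambda\dd s\le C\eps^5,\qquad
 \int_r^\infty s\,a_\lambda\dd s\le C\eps^2a_\lambda(y,r).
\end{equation}
The last bound holds because, for $s\ge r$,
\[
 \frac{a_\lambda(y,s)}{a_\lambda(y,r)}\le C(1+s-r)^{d-1}e^{-(s^2-r^2)/(2\eps^2)}\le Ce^{-(s^2-r^2)/(4\eps^2)}.
\]
For a function $v$ with a trace on $\Gamma$, put $\bar v(y+s\vec n(y))=v(y)$.

\begin{lemma}\label{lem:layer}
For $v,v_1,v_2\in H^1(w)$,
\begin{gather}
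 \int_{K^c}|v-\bar v|^2w\le C\eps^2|v|_1^2,\qquad\int_{K^c}v^2w\le C\eps|v|_0|v|_1,\label{eq:layer}\\
 \Bigl|\int_{K^c}v_1v_2w-c_*\eps\int_\Gamma v_1v_2\Bigr|\le C\eps^{3/2}|v_1|_1|v_2|_1.\label{eq:layer-limit}
\end{gather}
\end{lemma}

\begin{proof}
On each normal ray, $|v(s)-v(0)|^2\le s\int_0^s|\partial_rv|^2\dd r$. Integration against $a_\lambda$, Fubini's theorem, and \eqref{eq:ray} give the first inequality. With the trace inequality, it follows that $\int_{K^c}v^2w\le C\eps|v|_0|v|_1+C\eps^2|v|_1^2$. This proves the second inequality if $\eps|v|_1\le|v|_0$. In the opposite case, use $|v|_0^2\le\eps|v|_0|v|_1$.

For \eqref{eq:layer-limit}, write $v_1v_2-\bar v_1\bar v_2=(v_1-\bar v_1)v_2+\bar v_1(v_2-\bar v_2)$. Then apply \eqref{eq:layer} and the first formula in \eqref{eq:ray}.
\end{proof}

\subsection{The normal derivative}

\begin{lemma}\label{lem:normal}
If $v\in D(A)$, then
\begin{equation}\label{eq:bochner}
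 |D^2v|_0\le|v|_2,\qquad\|\partial_nv\|_\Gamma\le C\eps^{1/2}|v|_2 .
\end{equation}
If $v\in D(A^{3/2})$, then
\begin{equation}\label{eq:normal}
 \|\partial_nv\|_\Gamma\le C\eps\,|v|_2^{1/2}|v|_3^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The space $C_c^\infty(\Rd)$ is a core for $A$. Indeed, if $v\in L^2(w)$ is orthogonal to $(1+A)C_c^\infty$, then $v\in H^2_{\rm loc}$, since $\nabla U_\lambda$ is Lipschitz. Testing with $\chi_R^2v$ for standard cutoffs $\chi_R$ gives $|\chi_Rv|_0\le|v\nabla\chi_R|_0\to0$, so $v=0$.

It therefore suffices to prove \eqref{eq:bochner} for $v\in C_c^\infty$. From $\nabla Av=A\nabla v+D^2U_\lambda\nabla v$ and the convexity of $\dist(\cdot,K)$,
\[
 |Av|_0^2=\int\bigl(|D^2v|^2+D^2U_\lambda\nabla v\cdot\nabla v\bigr)w\ge|D^2v|_0^2+\eps^{-2}\int_{K^c}|\partial_sv|^2w .
\]
On each ray,
\[
 |\partial_sv(0)|^2\le\frac2\eps\int_0^\eps|\partial_sv|^2\dd s+2\eps\int_0^\eps|\partial_s^2v|^2\dd s,
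\]
and $a_\lambda\ge e^{-1/2}$ for $s\le\eps$. Integration over $\Gamma$ proves \eqref{eq:bochner}.

Now let $v\in D(A^{3/2})$ and $F=(1+A)v\in H^1(w)$. Let $z$ be the Neumann solution of $z-\Delta z=F$ in $K$. Extend it to a compactly supported function with $\|z\|_{H^k(\Rd)}\le C|v|_k$ for $k=2,3$. Then $z\in D(A)$ and
\[
 (1+A)(v-z)=(F-z+\Delta z)-\nabla U_\lambda\cdot\nabla z .
\]
The first term on the right lies in $H^1(w)$ and vanishes on $K$. By \eqref{eq:layer}, its $L^2(w)$ norm is at most $C\eps|v|_3$. The second term also vanishes on $K$. Since $\partial_sz=0$ at $s=0$, on almost every ray we have
\[
 |\nabla U_\lambda\cdot\nabla z|^2=\frac{s^2}{\eps^4}|\partial_sz|^2\le\frac{s^4}{\eps^4}\sup_{r>0}|\partial_r^2z|^2
 \le\frac{2s^4}{\eps^4}\|\partial_r^2z\|_{L^2(0,\infty)}\|\partial_r^3z\|_{L^2(0,\infty)}.
\]
By \eqref{eq:ray} and Cauchy--Schwarz on $\Gamma$, this gives $|\nabla U_\lambda\cdot\nabla z|_0^2\le C\eps|v|_2|v|_3$. We now apply \eqref{eq:bochner} to $v-z$, which has the same normal derivative as $v$:
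\[
 \|\partial_nv\|_\Gamma\le C\eps^{3/2}|v|_3+C\eps|v|_2^{1/2}|v|_3^{1/2}.
\]
This implies \eqref{eq:normal} if $\eps|v|_3\le|v|_2$. Otherwise \eqref{eq:normal} follows directly from \eqref{eq:bochner}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

\subsection{Smoothing and the boundary residual}

Write $V=V[\rl(t)]$ and $b=\nabla V$, and define $f=e^Vh$. Then
\begin{equation}\label{eq:f}
 \rl=e^{-V}fw,\qquad J^\lambda=e^{-V}w\nabla f .
\end{equation}
The function $V$ is uniformly Lipschitz and is bounded in $C^2(K)$. Hence $|e^{-V}|_1\le C$ and, by \eqref{eq:bochner}, $\|\rl\|_{H^k}\le C|f|_k$ for $k=0,1,2$. We also set
\[
 g=J^\lambda\cdot\vec n=e^{-V}\partial_nf,\qquad\mu=\rl\one_{K^c},\qquad M=\int\mu,\qquad
 \theta(t)=1+\tm^{-1/2}\ell(t)^{1/2}.
\]
Note that $\theta(t)\le2\tm^{-1/4}$, and that $\theta(s)\le\sqrt2\,\theta(t)$ for $t-\tm/2\le s\le t$.

\begin{lemma}\label{lem:smoothing}
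For small $\lambda$ and all $t>0$,
\[
 |f(t)|_0\le C,\qquad|f(t)|_1\le C\theta(t),\qquad|f(t)|_2\le C\tm^{-1/2}\theta(t).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the $L^2$ bound.} Let $\Phi_k=\min\{\Phi,k\}$ and $z=e^{\Phi_k}h$. Testing \eqref{eq:weak} with $e^{2\Phi_k}h$ gives
\[
 \frac12\ddt|z|_0^2=-\int\bigl(\nabla z+z(b-\nabla\Phi_k)\bigr)\cdot\bigl(\nabla z+z\nabla\Phi_k\bigr)w .
\]
Thus $\ddt|z|_0^2+|z|_1^2\le C|z|_0^2$, uniformly in $k$. The compactness of $H^1(K)\subset L^2(K)$ and \eqref{eq:layer} give, for every $\eta>0$,
\[
 |z|_0^2\le(\eta+C\eps)|z|_1^2+C_\eta\|z\|_{L^1(K)}^2 .
\]
The last norm is bounded because $\rl$ has mass one. For small $\eta$ and $\eps$ we obtain $\ddt|z|_0^2+\frac12|z|_1^2\le C$. Letting $k\to\infty$ shows that $|f(t)|_0\le C$ for all $t$, and that $f\in L^2(0,T;H^1(w))$ for all $T$. The same argument on $K$, testing with $\rho$, gives
\begin{equation}\label{eq:hardbound}
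 \sup_{t\ge0}\|\rho(t)\|\le C(1+\|\rho_0\|),
\end{equation}
where $C$ depends only on $K$ and a bound for the drift.

\emph{Step 2: the equation for $f$.} Testing \eqref{eq:weak} with $W(x,\cdot)$ shows that
\[
 \partial_tV(t,x)=-\int\nabla_yW(x,y)\cdot J^\lambda(t,y)\dd y,\qquad
 \|\partial_tV\|_{W^{1,\infty}}\le C\|J^\lambda\|_{L^1}\le C|f|_1 .
\]
We may therefore test with $e^V\varphi$, where $\varphi\in C_c^\infty$. This gives
\[
 \partial_tf+Af=G,\qquad G=f\,\partial_tV-b\cdot\nabla f .
\]
Here $|G|_0\le C|f|_1$. Consequently, Duhamel's formula
\begin{equation}\label{eq:duhamel}
 f(t)=P_{t-t_0}f(t_0)+\int_{t_0}^tP_{t-s}G(s)\dd s
\end{equation}
holds for $0\le t_0<t$. By maximal $L^2$ regularity, $Af$ and $\partial_tf$ belong to $L^2_{\rm loc}((0,\infty);L^2(w))$. Moreover, \eqref{eq:bochner} and \eqref{eq:spectral} give $|G|_1\le C(|f|_1^2+|f|_2)\le C|f|_2$.

\emph{Step 3: the first derivative.} Write $f(0)=F\one_K$ with $F\in H^1(\Rd)$ independent of $\lambda$. For any $F_1\in H^1(w)$ and $t\le1$,
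\[
 |P_tf(0)|_1\le|F_1|_1+Ct^{-1/2}|f(0)-F_1|_0 .
\]
If $t\ge\lambda$, take $F_1=F$, so that $|f(0)-F_1|_0\le C\eps^{1/2}$ by \eqref{eq:layer}. If $t<\lambda$, put $r=\sqrt t$ and take $F_1=(1-\dist(\cdot,K)/r)_+F$. Applying \eqref{eq:layer} with $r$ in place of $\eps$ gives $\int_{\{0<\dist<r\}}F^2\le Cr$. Hence $|f(0)-F_1|_0\le Cr^{1/2}$ and $|F_1|_1\le Cr^{-1/2}$. In both cases $|P_tf(0)|_1\le C\theta(t)$, so
\[
 |f(t)|_1\le C\theta(t)+C\int_0^t(t-s)^{-1/2}|f(s)|_1\dd s\qquad(t\le1).
\]
The singular Gr\"onwall lemma gives $|f(t)|_1\le Ct^{-1/4}$. The integral is then bounded, and so $|f(t)|_1\le C\theta(t)$. For $t>1$, start \eqref{eq:duhamel} at $t_0=t-1$. Step 1 and the same lemma give $|f(t)|_1\le C$.

\emph{Step 4: the second derivative.} Let $t_0=t-\tm/2$. For $t_0<r\le t$,
\[
 |f(r)|_2\le C(r-t_0)^{-1/2}\theta(t)+C\int_{t_0}^r(r-s)^{-1/2}|f(s)|_2\dd s .
\]
One more application of the singular Gr\"onwall lemma completes the proof.
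\end{proof}

\begin{proposition}\label{prop:residual}
For small $\lambda$ and all $t>0$, we have $\tm\,\|g(t)\|_\Gamma+M(t)\le C\ell(t)$. Moreover, for each $\alpha\in[0,1)$,
\begin{equation}\label{eq:g-int}
 \int_0^t(t-s)^{-\alpha}\|g(s)\|_\Gamma\dd s\le C\ell(t)\,t^{-\alpha}\qquad(0<t\le1).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:normal} and \eqref{eq:spectral}, $\|\partial_nP_rv\|_\Gamma\le C\eps r^{-3/4}|v|_1$ for $r\le1$. Insert this in \eqref{eq:duhamel} with $t_0=t-\tm/2$, and use $|G|_1\le C|f|_2$. The result is $\|g(t)\|_\Gamma\le C\eps\,\tm^{-3/4}\theta(t)$. The ordinary trace inequality gives $\|g(t)\|_\Gamma\le C|f|_1^{1/2}|f|_2^{1/2}\le C\tm^{-1/4}\theta(t)$. Taking the smaller bound, we find
\[
 \|g(t)\|_\Gamma\le C\ell(t)\,\tm^{-3/4}+C\ell(t)^{3/2}\,\tm^{-5/4}\le C\ell(t)/\tm .
\]
The function $\ell(s)^{3/2}s^{-5/4}$ equals $s^{-1/2}$ for $s\le\lambda$, and its integral over $(\lambda,\infty)$ is $4\eps$. This proves \eqref{eq:g-int} for $\alpha=0$. The general case follows by splitting the integral at $t/2$.

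For almost every $t$ we have $J^\lambda\in H^1(K)$ and $\partial_t\rl=\nabla\cdot J^\lambda$ in $L^2(K)$. Green's formula gives
\begin{equation}\label{eq:green}
 \ddt\int_K\rl\varphi+\int_KJ^\lambda\cdot\nabla\varphi=\int_\Gamma g\varphi\qquad(\varphi\in H^1(K)).
\end{equation}
The choice $\varphi=1$ and \eqref{eq:g-int} show that $M(t)\le C\ell(t)$ for $t\le1$. For $t\ge1$, \eqref{eq:f} and \eqref{eq:layer} give $M\le C\eps|e^{-V}|_1|f|_1\le C\eps$.
\end{proof}

\subsection{Comparison on the domain}

\begin{proposition}\label{prop:short}
Let $u=\rl|_K-\rho$. For small $\lambda$,
\[
 \Err(t)\le C\ell(t)\quad(0<t\le1),\qquad\Err(t)\le C\bigl(\eps+\|u(t-\tfrac12)\|\bigr)\quad(t\ge1).
\]
\end{proposition}

\begin{proof}
On $K$ we have $J^\lambda-J=\nabla u+Z$, where $Z=u\,b[\rho]+\rl\nabla W(u+\mu)$. By Lemma~\ref{lem:smoothing} and Proposition~\ref{prop:residual},
\begin{equation}\label{eq:Z}
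 \|Z\|\le C(\|u\|+\ell),\qquad\|Z\|_{H^1}\le C\|u\|_{H^1}+C\tm^{-1/4}(\|u\|+\ell).
\end{equation}
Let $N_t$ be the Neumann heat semigroup on $K$. By \eqref{eq:green}, $u(t)=\int_0^tN_{t-s}F(s)\dd s$, where
\[
 \langle F,\varphi\rangle=\int_\Gamma g\varphi-\int_KZ\cdot\nabla\varphi=\int_\Gamma(g-Z\cdot\vec n)\varphi+\int_K\varphi\,\nabla\cdot Z .
\]
The spectral theorem, the trace inequality, and duality give, for $0<r\le1$,
\[
 \|N_rF\|\le Cr^{-1/4}\|g\|_\Gamma+Cr^{-1/2}\|Z\|,\qquad
 \|N_rF\|_{H^1}\le Cr^{-3/4}\bigl(\|g\|_\Gamma+\|Z\|_{H^1}\bigr).
\]
Let $0<t\le T\le1$. Since $\ell$ is nondecreasing, \eqref{eq:g-int} and \eqref{eq:Z} yield
\[
 \|u(t)\|\le C\ell(T)t^{-1/4}+C\int_0^t(t-s)^{-1/2}\|u(s)\|\dd s .
\]
Thus $\|u(t)\|\le C\ell(T)t^{-1/4}$. Using this in \eqref{eq:Z}, we get
\[
 \|u(t)\|_{H^1}\le C\ell(T)t^{-3/4}+C\int_0^t(t-s)^{-3/4}\|u(s)\|_{H^1}\dd s,
\]
and so $\|u(t)\|_{H^1}\le C\ell(T)t^{-3/4}$. Take $T=t$. The other terms of $\Err$ are controlled by \eqref{eq:Z} and Proposition~\ref{prop:residual}.

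For $t\ge1$, restart at $t_0=t-\frac12$. For $t_0<r\le t$,
\[
 \|u(r)\|_{H^1}\le C(r-t_0)^{-1/2}(\|u(t_0)\|+\eps)+C\int_{t_0}^r(r-s)^{-3/4}\|u(s)\|_{H^1}\dd s,
\]
and we conclude in the same way.
\end{proof}

\subsection{Equilibria and their linearization}\label{ss:equilibria}

By \eqref{eq:gibbs}, equilibria are uniformly bounded in $C^2(K)$ and uniformly bounded away from zero. Any two of them satisfy
\begin{equation}\label{eq:eq-lip}
 \|\sigma-\sigma_1\|_{C^2(K)}\le C\|\sigma-\sigma_1\|.
\end{equation}
The constants below are uniform over all equilibria. Put $\cH\xi=\xi/\sigma+W\xi$. The linearized flux at $\sigma$ is
\[
 \sigma\nabla\cH\xi=\nabla\xi+\xi\,b[\sigma]+\sigma\nabla W\xi .
\]
We denote by $T^\sigma_t$ the solution operator on $X$ of $\partial_t\xi=\nabla\cdot(\sigma\nabla\cH\xi)$ with zero normal flux.

\begin{lemma}\label{lem:spectrum}
There is a Hilbert norm $[\,\cdot\,]_\sigma$ on $X$, uniformly equivalent to $\|\cdot\|$, with an orthogonal basis $(\psi_j)$ such that $T_t^\sigma\psi_j=e^{\gamma_jt}\psi_j$ and
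\begin{equation}\label{eq:eigen}
 \cH\psi_j+\gamma_j\phi_{\psi_j}\ \text{ is constant on }K .
\end{equation}
The eigenvalues $\gamma(\sigma)=\gamma_1\ge\gamma_2\ge\dots\to-\infty$ are uniformly bounded above and depend continuously on $\sigma$. For $\nu>\gamma(\sigma)$, the form $Q_\sigma+\nu\|\cdot\|_\sigma^2$ is coercive on $X$.
\end{lemma}

\begin{proof}
We have $|\int\xi\,W\xi|=|\int\sigma\nabla\phi_\xi\cdot\nabla W\xi|\le C\|\xi\|_\sigma\|\xi\|$ and $\|\xi\|_\sigma\le C\|\xi\|$. Hence, for a large fixed $\Lambda$,
\[
 [\xi]_\sigma^2=Q_\sigma(\xi)+\Lambda\|\xi\|_\sigma^2
\]
is comparable to $\|\xi\|^2$. The form $\langle\psi,\xi\rangle_\sigma=\int\phi_\psi\xi$ is compact and positive definite on $X$. Diagonalize it with respect to $[\,\cdot\,]_\sigma$, and call its eigenvalues $(\Lambda-\gamma_j)^{-1}$. Then $Q_\sigma(\psi_j,\xi)=-\gamma_j\langle\psi_j,\xi\rangle_\sigma$ for all $\xi\in X$. This gives \eqref{eq:eigen}, the identity $\gamma_1=\gamma(\sigma)$, and the coercivity. Continuity follows from the min--max principle and \eqref{eq:eq-lip}. Finally, testing the linearized equation with $\phi_{\psi_j}$ gives
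\[
 \ddt\langle\xi,\psi_j\rangle_\sigma=-\int_K\psi_j\cH\xi=\gamma_j\langle\xi,\psi_j\rangle_\sigma .\qedhere
\]
\end{proof}

By \eqref{eq:eigen}, eigenfunctions belong to $H^1(K)$, so the boundary integrals in Theorem~\ref{thm:scales} are well defined.

Fix a large $B$, and let $0\le\delta\le1$. A \emph{$\delta$-solution} on $[t_0,\infty)$ is a function $v\in C([t_0,\infty);L^2(K))\cap L^2_{\rm loc}([t_0,\infty);H^1(K))$ such that $\|v(t)\|\le B$, $|\int_Kv(t)-1|\le\delta$, and
\[
 \ddt\int_Kv\varphi+\int_K(\nabla v+v\,b[v])\cdot\nabla\varphi=\langle F(t),\varphi\rangle\quad(\varphi\in H^1(K)),\qquad\|F(t)\|_{H^1(K)'}\le\delta .
\]
No-flux solutions are $0$-solutions by \eqref{eq:hardbound}. By \eqref{eq:green} and Proposition~\ref{prop:residual}, $\rl|_K$ is a $C\eps$-solution on $[1,\infty)$, with $\langle F,\varphi\rangle=\int_\Gamma g\varphi-\int_K\rl\nabla W\mu\cdot\nabla\varphi$. We write $u^\circ$ for the $L^2$ projection of $u$ onto $X$.

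\begin{lemma}\label{lem:window}
Let $v$ be a $\delta$-solution and $v_0$ a $0$-solution on $[t,\infty)$, and let $u=v-v_0$. Then $\|u-u^\circ\|\le C\delta$. For every $S>0$ and every equilibrium $\sigma$,
\begin{gather}
 \sup_{[t,t+S]}\|u\|+\|u\|_{L^2(t,t+S;H^1)}\le C_S(\|u(t)\|+\delta),\label{eq:win-a}\\
 \|u^\circ(t+S)-T_S^\sigma u^\circ(t)\|\le C_S\bigl(\|v_0(t)-\sigma\|+\|u(t)\|\bigr)\|u(t)\|+C_S\delta .\label{eq:win-b}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion is the mass condition. The flux in the equation for $u$ is
\begin{equation}\label{eq:diff-flux}
 \nabla u+u\,b[v_0]+v\nabla Wu=\sigma\nabla\cH u+R,\qquad R=u\nabla W(v_0-\sigma)+(v-\sigma)\nabla Wu .
\end{equation}
Testing with $u$ and using the left-hand expression gives $\ddt\|u\|^2+\|u\|_{H^1}^2\le C(\|u\|^2+\delta^2)$. This proves \eqref{eq:win-a}.

Next, $\|R\|\le C(\|v_0-\sigma\|+\|u\|)\|u\|$. Apply \eqref{eq:win-a} both to $u$ and to $v_0-\sigma$. It follows that $\|R\|$ is bounded on $[t,t+S]$ by the right-hand side of \eqref{eq:win-b}. The function $z(s)=u(t+s)-T_s^\sigma u^\circ(t)$ satisfies $\|z(0)\|\le C\delta$ and, by the same energy estimate, $\frac{\mathrm d}{\mathrm ds}\|z\|^2\le C(\|z\|^2+\|R\|^2+\delta^2)$. Gr\"onwall's inequality and projection onto $X$ give \eqref{eq:win-b}.
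\end{proof}

\begin{lemma}\label{lem:omega}
The set $\omega$ is a nonempty, compact, connected set of equilibria, and the $L^2$ distance from $\rho(t)$ to $\omega$ tends to zero. If $\omega$ contains a linearly stable equilibrium, it is a single point.
\end{lemma}

\begin{proof}
For fixed $t\ge1$, Proposition~\ref{prop:short} and \eqref{eq:win-a} give $\rl(t)\to\rho(t)$ in $L^2(K)$. By Lemma~\ref{lem:smoothing}, $\sup_{t\ge1}\|\rho(t)\|_{H^1}<\infty$. The orbit is therefore precompact in $L^2(K)$. Hence $\omega\subset\cD$ is nonempty, compact, connected, and attracts the orbit.

For $0<\kappa\le1$, let $\mathcal F_\kappa$ be the free energy with $\rho\log\rho$ replaced by $(\rho+\kappa)\log(\rho+\kappa)$. It is bounded along the orbit, uniformly in $\kappa$, and
\[
 \ddt\mathcal F_\kappa(\rho)=-\int_K\frac{J\cdot(J+\kappa b[\rho])}{\rho+\kappa}
 \le-\frac12\int_K\frac{|J|^2}{\rho+\kappa}+C\kappa\le-\frac{\|J\|_{L^1}^2}{2(1+\kappa|K|)}+C\kappa .
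\]
Integrating over a finite interval and letting $\kappa\to0$ shows that $\int_0^\infty\|J\|_{L^1}^2\dd t<\infty$. Suppose $\rho(t_n)\to\sigma$ with $t_n\to\infty$. By \eqref{eq:win-a}, the solution starting from $\sigma$ has zero flux on $(0,1)$. It is therefore stationary, with $\nabla(e^{V[\sigma]}\sigma)=0$. This is \eqref{eq:gibbs}.

Finally, let $\gamma(\sigma)<0$, and choose $S$ with $\|T_S^\sigma\|\le\frac12$. For any other equilibrium $\sigma_1$, \eqref{eq:win-b} gives $\frac12\|\sigma_1-\sigma\|\le C\|\sigma_1-\sigma\|^2$. Thus $\sigma$ is isolated among equilibria, and the last assertion follows from connectedness.
\end{proof}

\subsection{Long-time comparison and completion of the proof}

\begin{proposition}\label{prop:long}
Let $\nu>\gamma_\infty$. If $t_0\ge0$ and $v$ is a $\delta$-solution on $[t_0,\infty)$ with $\|v(t_0)-\rho(t_0)\|\le\delta$, then
\[
 \|v(t)-\rho(t)\|\le C\delta(1+e^{\nu t})\qquad(t\ge t_0),
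\]
where $C$ is independent of $v$, $\delta$, and $t_0$.
\end{proposition}

\begin{proof}
After decreasing $\nu$, we may assume $\nu\ne0$. By Lemma~\ref{lem:spectrum}, $\|T_S^\sigma\|\le Ce^{\gamma_\infty S}$ for $\sigma\in\omega$. Fix $S$ so that this is at most $\frac12e^{\nu S}$. Next fix $\eta>0$ with $2C_S\eta\le\frac12e^{\nu S}$, and $t_1$ such that $\rho(t)$ is within $\eta$ of $\omega$ for $t\ge t_1$.

Let $t_2=\max\{t_0,t_1\}$ and $x_n=\|(v-\rho)(t_2+nS)\|$. Since $t_2-t_0\le t_1$, \eqref{eq:win-a} proves the assertion on $[t_0,t_2]$ and gives $x_0\le C\delta$. Apply \eqref{eq:win-b} with $\sigma\in\omega$ nearest to $\rho(t_2+nS)$. This gives
\[
 x_{n+1}\le e^{\nu S}x_n+C\delta\qquad\text{whenever }x_n\le\eta .
\]
Hence $x_n\le C\delta(1+e^{\nu nS})$ up to and including the first index $m$ with $x_m>\eta$, and for all $n$ if there is no such index. For $n>m$,
\[
 x_n\le2B\le\frac{2B}\eta x_m\le C\delta(1+e^{\nu mS})\le2C\delta(1+e^{\nu nS}).
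\]
Estimate \eqref{eq:win-a} covers the intermediate times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:short} gives \eqref{eq:main} for $t\le1$. In particular, $\|\rl(t)-\rho(t)\|\le C\eps$ on $[\frac12,1]$. Proposition~\ref{prop:long}, with $v=\rl|_K$, $t_0=1$, and $\delta=C\eps$, gives $\|\rl(t)-\rho(t)\|\le C\eps(1+e^{\nu t})$ for $t\ge1$. The second part of Proposition~\ref{prop:short} now gives \eqref{eq:main} for $t\ge1$. If $\gamma_\infty<0$, we may take $\nu=0$.
\end{proof}

\subsection{Sharpness at positive times}

\begin{proposition}\label{prop:sharp}
For every $t>0$, $M(t)/\sqrt\lambda\to c_*\int_\Gamma\rho(t)$ as $\lambda\downarrow0$. Suppose that $0<\tau<T$ and $\int_\Gamma\rho(\tau)\ne\int_\Gamma\rho(T)$. Then there is $c>0$ such that, for small $\lambda$, the supremum over $[\tau,T]$ of each of the five terms in \eqref{eq:E} is at least $c\sqrt\lambda$.
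\end{proposition}

The hypothesis holds, for example, if $K=[0,1]$, $\Phi=W=0$, and $\rho_0=1+\cos2\pi x$.

\begin{proof}
The limit follows from \eqref{eq:layer-limit}, applied to $f$ and $e^{-V}$, and from the $H^1$ convergence in Theorem~\ref{thm:main}. Put $u=\rl|_K-\rho$ and $z_\lambda=\eps^{-1}(u(T)-u(\tau))$. Then
\[
 \int_Kz_\lambda=\frac{M(\tau)-M(T)}\eps=\frac1\eps\int_\tau^T\!\!\int_\Gamma g
\]
has a nonzero limit. This proves the assertion for all terms except the interior flux. If the flux error were $o(\eps)$ along a sequence, the two equations would give $z_\lambda\to0$ in distributions on $\operatorname{int}K$. Since $z_\lambda$ is bounded in $L^2(K)$, this would force $\int_Kz_\lambda\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:scales}}\label{s:scales}

\subsection{Forcing of an eigenmode}

Let $\sigma$ be an equilibrium, and let $\psi$ be an eigenfunction with $\|\psi\|=1$ and eigenvalue $\alpha\ge0$. Extend $\phi_\psi$ to a function $\phi$ supported in a fixed neighborhood of $K$, with $\|\phi\|_{H^2(\Rd)}\le C$. Define
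\[
 m(t)=\int_{\Rd}\phi\,\rl(t)-\int_K\phi\,\sigma,\qquad D(t)=\|\rl(t)-\sigma\|.
\]
By \eqref{eq:layer} and Lemma~\ref{lem:smoothing},
\begin{equation}\label{eq:m-int}
 m(t)=\int_K\phi\,(\rl(t)-\sigma)+O(\eps)\qquad(t\ge1).
\end{equation}

\begin{lemma}\label{lem:moment}
We have $m'=\alpha m+\eps p_\lambda+O(D^2+\eps^2)$, where $|p_\lambda(t)|\le C\tm^{-1/2}$ and
\[
 \Bigl|p_\lambda(t)-c_*\int_\Gamma\psi\Bigr|\le C_\tau\bigl(\eps^{1/2}+D(t)^{1/4}\bigr)\qquad(t\ge\tau>0).
\]
The constants do not depend on $\sigma$ or $\psi$.
\end{lemma}

\begin{proof}
Let $z=\rl|_K-\sigma$. By \eqref{eq:weak}, $m'=-\int_{\Rd}J^\lambda\cdot\nabla\phi$, and
\begin{equation}\label{eq:J-lin}
 J^\lambda=\sigma\nabla(\cH z+W\mu)+z\nabla W(z+\mu)\qquad\text{on }K .
\end{equation}
The last term contributes $O(D^2+\eps^2)$. By \eqref{eq:eigen}, $\cH\psi+\alpha\phi$ equals a bounded constant $\kappa$ on $K$. Define $\zeta=\alpha\phi+W\psi-\kappa$ on $\Rd$, so that $\zeta=-\psi/\sigma$ on $K$. The symmetry of $W$ and the identity $\int_Kz=-\int\mu$ give
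\[
 \int_K\sigma\nabla(\cH z+W\mu)\cdot\nabla\phi=\int_Kz\,\cH\psi+\int\mu\,W\psi=-\alpha m+\int\mu\zeta .
\]
In view of \eqref{eq:f}, the differential equation therefore holds with
\[
 p_\lambda=-\frac1\eps\int_{K^c}\bigl(f\,e^{-V}\zeta+\nabla f\cdot e^{-V}\nabla\phi\bigr)w .
\]
The functions $e^{-V}\zeta$ and $e^{-V}\nabla\phi$ are bounded in $H^1(w)$. Thus \eqref{eq:layer} and Lemma~\ref{lem:smoothing} give $|p_\lambda|\le C|f|_1^{1/2}|f|_2^{1/2}\le C\tm^{-1/2}$. For $t\ge\tau$, \eqref{eq:layer-limit} gives
\[
 p_\lambda=c_*\int_\Gamma\Bigl(\psi+\frac{z\psi}\sigma-J^\lambda\cdot\nabla\phi\Bigr)+O_\tau(\eps^{1/2}).
\]
Since $\|z\|_{H^2}\le C_\tau$, interpolation and the trace inequality yield $\|z\|_\Gamma+\|\nabla z\|_\Gamma\le C_\tau D^{1/4}$. By \eqref{eq:J-lin}, $\|J^\lambda\|_\Gamma\le C_\tau(D^{1/4}+\eps)$, which completes the proof.
\end{proof}

We also need a bound with no loss in the exponent. Let $u=\rl|_K-\rho$. Suppose that $\sum_n\|\rho(n)-\rho_\infty\|<\infty$ for an equilibrium $\rho_\infty$ with $\gamma=\gamma(\rho_\infty)\ge0$, and put $x_n=[u^\circ(n)]_{\rho_\infty}$. In this norm $T_1^{\rho_\infty}$ has norm $e^\gamma$. Hence \eqref{eq:win-b} gives
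\[
 x_{n+1}\le e^\gamma\bigl(1+C\|\rho(n)-\rho_\infty\|+Cx_n\bigr)x_n+C\eps,\qquad x_1\le C\eps .
\]
By iteration,
\begin{equation}\label{eq:noloss}
 x_n\le C\eps\sum_{j=0}^{n-1}e^{\gamma j}\qquad\text{provided that }\sum_{j=1}^{n-1}x_j\le1 .
\end{equation}

\subsection{An unstable equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:scales}\textup{(a)}]
Here $\rho\equiv\rho_0$. By \eqref{eq:noloss} and induction, there is $\eta>0$ such that $x_n\le C\eps e^{\gamma n}$ whenever $\eps e^{\gamma n}\le\eta$. With \eqref{eq:win-a} and Proposition~\ref{prop:short}, this gives
\begin{equation}\label{eq:upper}
 \Err(t)\le C\eps e^{\gamma t}\qquad\text{if }t>0\text{ and }\eps e^{\gamma t}\le\eta .
\end{equation}
Normalize $\psi$, and apply Lemma~\ref{lem:moment} with $\sigma=\rho_0$ and $\alpha=\gamma$. Put $p=c_*\int_\Gamma\psi\ne0$. By dominated convergence, $\int_0^\infty e^{-\gamma s}|p_\lambda(s)-p|\dd s\to0$. In the range of \eqref{eq:upper} we have $D(t)^2\le C\eps^2\tm^{-1/2}e^{2\gamma t}$. Since $m(0)=0$, variation of constants and \eqref{eq:m-int} give, for $t\ge1$ in that range,
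\[
 \frac1{\eps e^{\gamma t}}\int_K\phi\,u(t)=\frac p\gamma+O\bigl(e^{-\gamma t}+\eps e^{\gamma t}\bigr)+o(1),
\]
where $o(1)\to0$ as $\lambda\downarrow0$, uniformly in $t$. If $C$ is large and $C\le t\le|\log\lambda|/(2\gamma)-C$, the right-hand side has absolute value at least $|p|/(2\gamma)$. By \eqref{eq:upper}, half of this lower bound remains when $\phi$ is replaced by a function $\chi\in C_c^\infty(\operatorname{int}K)$ that is sufficiently close in $L^2(K)$. Rescaling so that $\|\chi\|=1$ finishes the proof.
\end{proof}

\subsection{A manifold of equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:scales}\textup{(b)}]
\emph{Step 1: attraction to $\cM$.} For $\sigma\in\cM$, let $\Pi_\sigma$ be the spectral projection onto $T_\sigma\cM$. By Lemma~\ref{lem:spectrum} and compactness, the nonzero eigenvalues are negative and uniformly bounded away from zero. Fix $S$ such that $\|T_S^\sigma-\Pi_\sigma\|\le\frac14$ on $\cM$.

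Let $v$ be a $\delta$-solution, let $r(t)$ be its $L^2$ distance to $\cM$, and let $\sigma$ be a nearest point at time $t$. Since $\cM$ is $C^2$, the point $\sigma+\Pi_\sigma(v(t)-\sigma)^\circ$ is within $Cr(t)^2$ of $\cM$. Lemma~\ref{lem:window} with $v_0\equiv\sigma$ therefore gives
\[
 r(t+S)\le\tfrac14r(t)+C(r(t)^2+\delta),\qquad\sup_{0\le s\le S}\|v(t+s)-v(t)\|\le C(r(t)+\delta).
\]
If $r(t_1)$ and $\delta$ are small, iteration gives a constant $c>0$ such that, for $t'\ge t\ge t_1$,
\begin{equation}\label{eq:attract}
 r(t)\le C(e^{-ct}+\delta),\qquad\|v(t')-v(t)\|\le Ce^{-ct}+C\delta(1+t'-t).
\end{equation}
Since $\omega\subset\cM$, one fixed $t_1\ge1$ works both for $\rho$, with $\delta=0$, and for $\rl|_K$, with $\delta=C\eps$ and $\lambda$ small. In particular, $\rho(t)$ converges exponentially to some $\rho_\infty\in\cM$.

\emph{Step 2: linear growth.} Let $t_\lambda=c^{-1}|\log\eps|$. Since $\eps t_\lambda^2\to0$, induction in \eqref{eq:noloss} with $\gamma=0$, together with \eqref{eq:win-a}, gives $\|u(t)\|\le C\eps t$ on $[1,t_\lambda]$. For $t\ge t_\lambda$, \eqref{eq:attract} gives $\|u(t)-u(t_\lambda)\|\le C\eps t$. By Proposition~\ref{prop:short}, $\Err(t)\le C\eps t$ for all $t\ge1$.

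\emph{Step 3: the drift.} Write \eqref{eq:slow} as $\sigma'=Y(\sigma)$. The right-hand side of \eqref{eq:gibbs} is a smooth map from $L^2(K)$ to $C^2(K)$. Hence $\sigma\mapsto\int_\Gamma\sigma$ is $C^2$ on $\cM$, with differential $\psi\mapsto\int_\Gamma\psi$. The metric is Lipschitz in $\sigma$ by \eqref{eq:eq-lip}. On tangent spaces it is uniformly equivalent to the $L^2$ metric, because $[\psi]_\sigma^2=\Lambda\|\psi\|_\sigma^2$ there. Thus $Y$ is a Lipschitz vector field on $\cM$.

Put $q=\eps^{3/4}$ and $\tau_j=t_\lambda+jq/\eps$. Let $\sigma_j\in\cM$ be nearest to $\rl(\tau_j)|_K$. By \eqref{eq:attract},
\[
 \|\rl(\tau_j)-\sigma_j\|\le C\eps,\qquad\|\rl(t)-\sigma_j\|\le Cq\quad(\tau_j\le t\le\tau_{j+1}).
\]
Apply Lemma~\ref{lem:moment} with $\sigma=\sigma_j$, $\alpha=0$, and a unit vector $\psi\in T_{\sigma_j}\cM$. Integrating over $[\tau_j,\tau_{j+1}]$ and using \eqref{eq:m-int}, we obtain
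\[
 \langle\sigma_{j+1}-\sigma_j,\psi\rangle_{\sigma_j}=q\,c_*\int_\Gamma\psi+O\bigl(\eps+q^{5/4}+q^3/\eps\bigr)
 =q\langle Y(\sigma_j),\psi\rangle_{\sigma_j}+o(q),
\]
uniformly in $j$ and $\psi$. The increment $\sigma_{j+1}-\sigma_j$ is tangent up to an error $O(q^2)$. Therefore
\[
 \sigma_{j+1}=\sigma_j+qY(\sigma_j)+o(q).
\]
By Step 2, $\sigma_0\to\rho_\infty$. The discrete Gr\"onwall inequality gives $\|\sigma_j-\sigma(jq)\|\to0$, uniformly for bounded $jq$. Finally, if $s/\eps\in[\tau_j,\tau_{j+1}]$, then $jq=s+o(1)$, and the assertion follows.
\end{proof}

\subsection{The cosine interaction}\label{ss:cosine}

Let $K=[-\pi,\pi]$, $\Phi=0$, and $W=-a\cos(x-y)$ with $a>0$. The equilibria are $\sigma_\vartheta\propto e^{z\cos(x-\vartheta)}$, where $z\ge0$ solves $z=aR(z)$. Here $R=I_1/I_0$ is a ratio of modified Bessel functions. It is bounded and strictly concave on $[0,\infty)$, with $R(0)=0$ and $R'(0)=\frac12$; see \cite{BGP}. At $\bar\rho=1/(2\pi)$,
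\[
 Q_{\bar\rho}(\xi)=2\pi\|\xi\|^2-a\pi\|\xi_1\|^2,
\]
where $\xi_1$ is the projection of $\xi$ onto the span of $\cos x$ and $\sin x$.

If $a<2$, then $\bar\rho$ is the only equilibrium and it is linearly stable. Thus $\sup_t\Err(t)\le C\sqrt\lambda$ for every $\rho_0\in\cD$.

Let $a>2$. From $\|\xi_1\|^2=\int_K\bar\rho\,\phi_\xi'\xi_1'$ and $\|\xi_1'\|=\|\xi_1\|$ we get $2\pi\|\xi_1\|^2\le\|\xi\|_{\bar\rho}^2$. Hence $-Q_{\bar\rho}(\xi)\le(\frac a2-1)\|\xi\|_{\bar\rho}^2$, with equality for $\xi=\cos x$. Since $\int_\Gamma\cos x=-2$, Theorem~\ref{thm:scales}(a) applies to $\rho_0=\bar\rho$ with $2\gamma=a-2$.

The remaining equilibria form a circle with $z>0$. They have the same free energy, and they are its minimizers because $\bar\rho$ is not. Under $\sigma_\vartheta$, the functions $\sin(x-\vartheta)$ and $\cos(x-\vartheta)$ are uncorrelated, with variances $R(z)/z=1/a$ and $R'(z)<1/a$. It follows that $Q_{\sigma_\vartheta}\ge0$, with null space spanned by $\partial_\vartheta\sigma_\vartheta$. So Theorem~\ref{thm:scales}(b) applies. Since $\int_\Gamma\sigma_\vartheta\propto e^{-z\cos\vartheta}$, the flow \eqref{eq:slow} moves every phase with $0<|\vartheta|<\pi$ toward the nearer wall. For such $\rho_0=\sigma_\vartheta$, the approximation holds for $t=o(\lambda^{-1/2})$ and fails at $t=s\lambda^{-1/2}$ for every $s>0$.

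\section{Proof of Theorem~\ref{thm:iff}}\label{s:iff}

\subsection{The equivalence}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Let $\sigma$ be the limit of $\rho(t)$. Given an $\eta$-perturbation, choose $t_0$ with $\|\widetilde\rho_0-\rho(t_0)\|<\eta$. By \eqref{eq:hardbound}, $\widetilde\rho(\cdot-t_0)$ is a $C\eta$-solution for the unperturbed coefficients, with a uniform bound $B$. Proposition~\ref{prop:long} with $\nu=0$ shows that every $\widetilde\sigma\in\widetilde\omega$ satisfies $\|\widetilde\sigma-\sigma\|\le C\eta$. By \eqref{eq:gibbs}, the same bound holds in $L^\infty(K)$. Hence
\[
 |\widetilde Q_{\widetilde\sigma}(\xi)-Q_\sigma(\xi)|\le C\eta\|\xi\|^2 .
\]
Since $Q_\sigma$ is coercive, $\widetilde\gamma_\infty<0$ for small $\eta$. Theorem~\ref{thm:main} now gives (ii).
\end{proof}

Condition (ii) implies (iii), since the times $t\le1$ are covered by Proposition~\ref{prop:short}.

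\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
Suppose that (i) fails. By Lemma~\ref{lem:omega}, there is $\sigma\in\omega$ with $\gamma=\gamma(\sigma)\ge0$. Let $\psi$ be a maximizer in \eqref{eq:gamma}. Fix a sequence $\nu_n>\gamma$ tending to $\gamma$, and consider the coercive forms $Q_n=Q_\sigma+\nu_n\|\cdot\|_\sigma^2$.

For $k\in C_b^2(\Rd)$, let $\xi_n\in X$ solve $Q_n(\xi_n,\xi)=\int_Kk\xi$ for all $\xi\in X$. Then
\[
 \xi_n=\sigma\bigl(k-W\xi_n-\nu_n\phi_{\xi_n}+\kappa_n\bigr),\qquad\|\xi_n\|+|\kappa_n|\le C_n\|k\|,
\]
for a constant $\kappa_n$. Consequently,
\[
 \Bigl|\int_\Gamma\xi_n-\int_\Gamma\sigma k\Bigr|\le C_n\|k\| .
\]
Thus $k\mapsto\int_\Gamma\xi_n$ is a continuous linear functional on $C_b^2(\Rd)$. It is not zero, because $k$ can equal $1$ on $\Gamma$ while $\|k\|$ is arbitrarily small. By Baire's theorem, we can fix one $k$ such that $\int_Kk\psi\ne0$ and $\int_\Gamma\xi_n\ne0$ for every $n$. Adding a constant to $k$ changes none of these numbers, so we may assume $\int_Kk\sigma=0$.

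Put $\beta_n=\int_Kk\xi_n=Q_n(\xi_n)$. By Cauchy--Schwarz for $Q_n$,
\begin{equation}\label{eq:CS}
 \Bigl(\int_Kk\xi\Bigr)^2\le\beta_nQ_n(\xi)\qquad(\xi\in X),
\end{equation}
with equality at $\xi=\xi_n$. Since $Q_n(\psi)=(\nu_n-\gamma)\|\psi\|_\sigma^2\to0$, we have $\beta_n\to\infty$. The kernels
\[
 W_n(x,y)=W(x,y)-\beta_n^{-1}k(x)k(y)
\]
therefore converge to $W$ in $C_b^2$. As $W_n\sigma=W\sigma$, the density $\sigma$ is an equilibrium for $(\Phi,W_n)$. By \eqref{eq:CS}, its Hessian satisfies
\[
 Q_\sigma(\xi)-\beta_n^{-1}\Bigl(\int_Kk\xi\Bigr)^2\ge-\nu_n\|\xi\|_\sigma^2,
\]
with equality at $\xi_n$. The top eigenvalue is thus $\nu_n>0$, and the maximizer $\xi_n$ has $\int_\Gamma\xi_n\ne0$. By Theorem~\ref{thm:scales}(a), the convergence in (iii) fails for $(\Phi,W_n,\sigma)$. Since $\sigma\in\omega$, for any $\eta>0$ this triple is an $\eta$-perturbation when $n$ is large.
\end{proof}

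\subsection{Generic potentials}

We use the Sard--Smale theorem \cite{Sm}: the regular values of a $C^1$ Fredholm map of index zero between separable Banach spaces are dense.

\begin{lemma}\label{lem:morse}
Fix $W$. For an open dense set of potentials $\Phi$, there are finitely many equilibria, and $\gamma(\sigma)\ne0$ for each of them.
\end{lemma}

\begin{proof}
For $V\in C^2(K)$, put $\sigma_V=e^{-V}/\int_Ke^{-V}$ and $\Theta(V)=V-W\sigma_V$. Equilibria correspond to solutions of $\Theta(V)=\Phi|_K$. By the Arzel\`a--Ascoli theorem, $W:L^1(K)\to C^2(K)$ is compact. Hence $\Theta$ is a smooth proper Fredholm map of index zero on $C^2(K)$, with
\[
 D\Theta(V)\zeta=\zeta+W\Bigl(\sigma_V\Bigl(\zeta-\int_K\zeta\sigma_V\Bigr)\Bigr).
\]
Its regular values are dense. By properness they form an open set, and each has finitely many preimages. Since $C^2(K)$ admits a bounded extension operator into $C_b^2(\Rd)$, the potentials for which $\Phi|_K$ is a regular value form an open dense set.

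Suppose that $\sigma=\sigma_V$ is an equilibrium with $\gamma(\sigma)=0$. By \eqref{eq:eigen}, $\psi/\sigma+W\psi$ is constant for some $\psi\in X\setminus\{0\}$. Then $\zeta=-W\psi$ satisfies $\sigma(\zeta-\int\zeta\sigma)=\psi$. Thus $\zeta\ne0$ and $D\Theta(V)\zeta=0$, so $\Phi|_K$ is not a regular value.
\end{proof}

\subsection{Generic initial densities}

We use backward uniqueness in the following form \cite{BT}. Let $\Delta_N$ be the Neumann Laplacian on $K$. If $\varphi\in L^2(0,T;D(\Delta_N))\cap H^1(0,T;L^2(K))$ satisfies $\|\partial_t\varphi-\Delta_N\varphi\|\le C\|\varphi\|_{H^1}$ and $\varphi(T)=0$, then $\varphi\equiv0$.

\begin{lemma}\label{lem:meagre}
If $\gamma(\sigma)>0$, the set of $\rho_0\in\cD$ for which $\rho(t)\to\sigma$ is meagre in $\cD$.
\end{lemma}

\begin{proof}
For any $\eta>0$, this set is contained in the union over $n\ge1$ of the closed sets
\[
 \mathcal S_n=\{\rho_0\in\cD:\ \|\rho(t)-\sigma\|\le\eta\text{ for all }t\ge n\}.
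\]
We show that they have empty interior if $\eta$ is small.

\emph{Step 1: a cone condition.} Let $\Pi$ be the spectral projection onto the positive eigenvalues at $\sigma$. The operator $T_1^\sigma$ multiplies $[\,\cdot\,]_\sigma$ by at least some $q>1$ on the range of $\Pi$, and by at most $1$ on its kernel. Let $u$ be the difference of two solutions starting in $\mathcal S_n$. Put $x_j=[\Pi u(j)]_\sigma$ and $y_j=[(1-\Pi)u(j)]_\sigma$. For $j\ge n$, \eqref{eq:win-b} gives
\[
 x_{j+1}\ge qx_j-C\eta(x_j+y_j),\qquad y_{j+1}\le y_j+C\eta(x_j+y_j).
\]
Choose $\eta\le1$ with $4C\eta<q-1$. If $x_n>y_n$, induction gives $x_{j+1}\ge(q-2C\eta)x_j>y_{j+1}$ for all $j\ge n$. Then $x_j\to\infty$, which is impossible. Hence $u(n)$ lies in the closed cone
\[
 \mathcal C=\{\xi\in X:\ [\Pi\xi]_\sigma\le[(1-\Pi)\xi]_\sigma\}\ne X .
\]

\emph{Step 2: linearization.} Suppose that $\mathcal S_n$ has an interior point $\rho_0$. After mixing with the uniform density, we may assume that $\rho_0$ is bounded below by a positive constant. For $\xi\in C^1(K)\cap X$ and small $s>0$, we then have $\rho_0+s\xi\in\mathcal S_n$. Let $z_\xi$ solve
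\[
 \partial_tz=\nabla\cdot\bigl(\nabla z+z\,b[\rho]+\rho\nabla Wz\bigr),\qquad z(0)=\xi,
\]
with zero normal flux. By \eqref{eq:diff-flux} and the energy estimate, the solutions starting from $\rho_0+s\xi$ and $\rho_0$ differ at time $n$ by $sz_\xi(n)+O(s^2)$ in $L^2(K)$. Step 1 gives $z_\xi(n)\in\mathcal C$.

\emph{Step 3: density.} We reach a contradiction by showing that the vectors $z_\xi(n)$ form a dense subspace of $X$. Let $\varphi_n\in X$ be $L^2$-orthogonal to all of them. Solve the adjoint problem
\[
 \ddt\int_K\varphi\zeta=\int_K\bigl(\nabla\zeta+\zeta\,b[\rho]+\rho\nabla W\zeta\bigr)\cdot\nabla\varphi\quad(\zeta\in H^1(K)),\qquad\varphi(n)=\varphi_n,
\]
backward on $[0,n]$. The pairing $\int_K\varphi z_\xi$ is independent of time. Hence $\varphi(0)$ is orthogonal to $X$, and so equals a constant $\kappa$.

Constants solve the adjoint equation, and its lower-order terms are bounded by $C\|\zeta\|\|\nabla\varphi\|$. Thus $\varphi_1(t)=\varphi(n-t)-\kappa$ satisfies $\|\partial_t\varphi_1-\Delta_N\varphi_1\|\le C\|\nabla\varphi_1\|$ and $\varphi_1(n)=0$. By maximal regularity, backward uniqueness applies on $[\tau,n]$ for every $\tau>0$. Letting $\tau\to0$ gives $\varphi_n=\kappa$. Since $\varphi_n\in X$, we conclude that $\varphi_n=0$.
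\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:iff}]
Let $\Phi$ be as in Lemma~\ref{lem:morse}. Since $\omega$ is connected, every no-flux solution converges to one of the finitely many equilibria. Each of these has $\gamma<0$ or $\gamma>0$. By Lemma~\ref{lem:meagre}, condition (i) holds outside a meagre subset of the complete metric space $\cD$, and hence on a dense set. The proof that (i) implies (ii) shows that this set is open.
\end{proof}

\end{document}
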